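\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}

\title{The List-Color Function Equals the Chromatic Polynomial\\ with $(2+o(1))\Delta$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree at most $\Delta$. We prove that there is an absolute constant $K$ such that if $k\geq \min\{4.4\Delta,\,2\Delta+K\Delta^{7/8}\}$, then among all assignments of lists of size $k$ to the vertices of $G$, the constant assignment has the fewest proper colorings. This improves the bound $23.41\Delta$ of Zhang and Dong for a problem of Kostochka and Sidorenko, and is within a factor $2+o(1)$ of optimal.

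The proof also shows that, above $2\Delta$, the gain from unequal lists is asymptotically given by a variational problem for independent hard-core models, one for each color.
\end{abstract}

\section{Introduction}
Give each vertex of a graph a list of $k$ colors, and count the proper colorings in which every vertex uses a color from its list. Adjacent vertices compete most when their lists agree, so one expects the count to be smallest when all lists are equal. This is false in general, since a $k$-colorable graph need not be $k$-choosable. The problem of deciding for which $k$ it is true goes back to Kostochka and Sidorenko~\cite{KS}. For graphs of maximum degree $\Delta$ it can fail with $\Delta-O(\sqrt\Delta)$ colors (see Section~\ref{sec:conclusion}), while the best known sufficient condition is $k\geq 23.41\Delta$~\cite{ZD}. In this paper we show that $(2+o(1))\Delta$ colors suffice.

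\paragraph{The list-color function.}
A \emph{$k$-assignment} of a graph $G=(V,E)$ is a map $L$ that gives each vertex a set of $k$ colors. We write $P(G,L)$ for the number of proper colorings $\sigma$ with $\sigma(v)\in L(v)$ for all $v$, and $P(G,k)$ for the chromatic polynomial. The \emph{list-color function} $P_\ell(G,k)$ is the minimum of $P(G,L)$ over all $k$-assignments, so $P_\ell(G,k)\leq P(G,k)$. The \emph{threshold} $\tau(G)$ is the least integer $k_0\geq\chi(G)$ such that equality holds for all $k\geq k_0$.

Donner~\cite{Donner} proved that $\tau(G)$ is finite, and Thomassen~\cite{Thomassen} proved that $\tau(G)\leq |V|^{10}+1$. Wang, Qian and Yan~\cite{WQY} obtained a bound linear in $|E|$, which Dong and Zhang~\cite{DZ} lowered to $\max\{|E|-1,1\}$. In the other direction, Kaul et al.~\cite{Kaul} showed that $\tau(G)$ can exceed the list chromatic number by an arbitrary amount.

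\paragraph{The $23.41\Delta$ bound of Zhang and Dong.}
As in~\cite{WQY,DZ,ZD}, we measure how far $L$ is from being constant by
\[
\alpha(u,v):=|L(u)\setminus L(v)|\qquad\text{and}\qquad D(L):=\sum_{uv\in E}\alpha(u,v).
\]
Zhang and Dong~\cite{ZD} recently confirmed a conjecture from~\cite{DZ} by proving that $P(G,L)\geq P(G,k)\exp(10^{-6}D(L)/k^2)$ for connected graphs with $\Delta\geq3$ and $k\geq 23.41\Delta$. They compare two polymer expansions of the kind Sokal~\cite{Sokal} used to bound chromatic zeros. This requires the expansions to converge, and the contribution of single edges to dominate all other terms. Both requirements cost a substantial factor. For comparison, the zero-free region of Bencs and Regts~\cite{BR} for the chromatic polynomial starts at radius $4.25\Delta$.

\paragraph{Log-ratios and the $2\Delta$ bound.}
For the anti-ferromagnetic Potts model there is a method that goes much further than the polymer expansion. Building on~\cite{BDPR,LSS}, Bencs, Berrekkal and Regts~\cite{BBR} compare a model with complex parameter to a real one. The log-ratios of both models satisfy the same telescoping recursion. Their key observation is that, if one controls all pairs of colors at once, each neighbor passes on an error multiplied by a \emph{single} marginal probability. For $k>2\Delta$ these probabilities are below $1/\Delta$, so errors contract. We use this idea with a different reference model, in which the color classes are independent of each other.

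\paragraph{Our contributions.}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following holds. Let $\Delta\geq1$ and $k\geq\min\{4.4\Delta,\,2\Delta+K\Delta^{7/8}\}$ be integers. Then for every graph $G$ of maximum degree at most $\Delta$ and every $k$-assignment $L$ of $G$,
\[
P(G,L)\geq P(G,k)\exp\left(\frac{D(L)}{200k^2}\right).
\]
\end{theorem}

The exponent has the right order, as a single edge shows. Since $D(L)=0$ exactly when $L$ is constant on each component, we obtain the following consequence.

\begin{corollary}\label{cor:main}
For $G$ and $k$ as in Theorem~\ref{thm:main} we have $P_\ell(G,k)=P(G,k)$, and the minimum is attained only by assignments that are constant on each component. In particular $\tau(G)\leq\lceil4.4\Delta\rceil$, and $\tau(G)\leq(2+o(1))\Delta$ as $\Delta\to\infty$.
\end{corollary}

We do not determine the optimal leading constant. Our results place it between $1$ and $2$.

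\paragraph{Organization and conventions.}
The next section states an expanded version of the theorem and outlines the proof. Sections~\ref{sec:basic} and~\ref{sec:Phi} collect basic estimates. The short proof for $k\geq4.4\Delta$ is in Section~\ref{sec:4.4} and does not need them. Sections~\ref{sec:refined} and~\ref{sec:proof} prove the asymptotic bound. Graphs are finite and simple, logarithms are natural, and all constants implicit in $O(\cdot)$ are absolute.

\section{Outline of approach and setup}\label{sec:setup}

\subsection{Definitions and expanded theorem statement}
From now on we fix $G=(V,E)$ of maximum degree at most $\Delta$ and an integer $k\geq2\Delta+2$. We put
\[
\theta:=\frac1{k-\Delta-1},\qquad \rho:=\Delta\theta<1,\qquad \eps:=1-\rho,
\]
and note that $\theta\leq2/k$. All lists are subsets of a finite set $\cC$ of colors, which also contains a color $0$ that lies in no list. For a $k$-assignment $L$ and $c\in\cC$ let $V_c:=\{v\mid c\in L(v)\}$.

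For an induced subgraph $H$ of $G$ and $x\in(0,\infty)^V$, let $I(H;x):=\sum_S\prod_{v\in S}x_v$, where $S$ ranges over the independent sets of $H$. The \emph{hard-core model} on $H$ with activities $x$ picks $S$ with probability proportional to $\prod_{v\in S}x_v$. Define
\[
\Phi_L(x):=\sum_{c\in\cC}\log I(G[V_c];x)-\sum_{v\in V}\log x_v,\qquad \Phi(L):=\inf_x\Phi_L(x).
\]
The number $P(G,L)$ is the coefficient of $\prod_vx_v$ in $\prod_cI(G[V_c];x)$, and $e^{\Phi(L)}$ is the capacity of this polynomial in the sense of Gurvits~\cite{Gurvits}. Kahn~\cite{Kahn} used one hard-core model per color in a similar way for list edge coloring.

Let $L_0$ be a constant $k$-assignment. If $D(L)=0$, then $P(G,L)=P(G,k)$ and $\Phi_L=\Phi_{L_0}$.

\begin{theorem}\label{thm:expanded}
There is an absolute constant $C$ such that for $k\geq2\Delta+2$ and every $k$-assignment $L$,
\begin{align}
\Phi(L)-\Phi(L_0)&\geq\frac{D(L)}{110k^2},\label{eq:gain}\\
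\left|\log\frac{P(G,L)}{P(G,k)}-\bigl(\Phi(L)-\Phi(L_0)\bigr)\right|&\leq\frac{C\,D(L)}{\eps^8k^3}.\label{eq:error}
\end{align}
\end{theorem}

So if $\eps$ is bounded away from $0$, then $\Phi(L)-\Phi(L_0)$ equals $\log(P(G,L)/P(G,k))$ up to a relative error of order $1/k$, however large $G$ is and however small $D(L)$ is. We first deduce the asymptotic part of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\geq2\Delta+K\Delta^{7/8}$]
Take $K\geq2$ and put $y:=k-2\Delta-1\geq(K-1)\Delta^{7/8}$. Then $\eps=y/(y+\Delta)\geq\frac12\min\{1,y/\Delta\}$, and hence
\[
\eps^8k\geq2^{-8}\min\{k,(K-1)^8k/\Delta\}\geq2^{-8}(K-1).
\]
For $K$ large enough this gives $C/(\eps^8k)\leq\frac1{110}-\frac1{200}$. Now combine \eqref{eq:gain} and \eqref{eq:error}.
\end{proof}

\subsection{Outline of proof and more definitions}
Inequality \eqref{eq:gain} is a quantitative form of Shearer's entropy inequality. The difficulty in \eqref{eq:error} is that the error must be proportional to $D(L)$ rather than to $|V|$. We achieve this by moving from $L$ to a constant assignment in steps that involve only two colors.

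For distinct colors $a,b\neq0$ put $S_{ab}:=V_a\setminus V_b$, and let $m_{ab}$ be the number of edges between $S_{ab}$ and $S_{ba}$. The \emph{compression} $L^{ab}$ is the $k$-assignment obtained by replacing $b$ with $a$ in the lists of all vertices of $S_{ba}$. This is the usual shifting operation of extremal set theory. Counting in two ways gives
\begin{equation}\label{eq:count}
\sum_{(a,b)}m_{ab}=\sum_{(u,v):\,uv\in E}\alpha(u,v)^2,
\end{equation}
where both sums are over ordered pairs.

\begin{lemma}\label{lem:descent}
Suppose that numbers $\cost(L,a,b)\geq0$ satisfy $\sum_{(a,b)}\cost(L,a,b)\leq\kappa\sum_{(a,b)}m_{ab}$ for every $k$-assignment $L$. Then every $L$ can be turned into an assignment $L'$ with $D(L')=0$ by a sequence of compressions of total cost at most $\kappa D(L)$.
\end{lemma}
\begin{proof}
The compression increases $|L(u)\cap L(v)|$ by one on the edges between $S_{ab}$ and $S_{ba}$, and leaves it unchanged on all other edges. So $D(L^{ab})=D(L)-m_{ab}$. If $D(L)>0$, then \eqref{eq:count} is positive, so some pair has $m_{ab}>0$ and $\cost(L,a,b)\leq\kappa m_{ab}$. Compress this pair and use induction on $D(L)$.
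\end{proof}

To analyze a compression we need weighted lists. An \emph{instance} $J=(H,w)$ consists of an induced subgraph $H$ of $G$ and weights $w:V(H)\times\cC\to[0,1]$ such that for all $v\in V(H)$,
\[
w(v,0)=0\qquad\text{and}\qquad \deg_H(v)+k-\Delta\leq\sum_{c}w(v,c)\leq k.
\]
A $k$-assignment $L$ gives the instance $J_L$ with $H=G$ and $w(v,c)=\mathbf 1[c\in L(v)]$. Given activities $x\in[1/k,\theta]^V$, we attach two partition functions to an instance:
\[
Z(J):=\sum_{\substack{\sigma:V(H)\to\cC\\ \text{proper}}}\ \prod_{v}w(v,\sigma(v)),\qquad
\hat Z(J):=\prod_{c\in\cC}I\bigl(H;(x_vw(v,c))_v\bigr).
\]
Both are affine in each single weight, and both are positive (for $Z$, color greedily).

Let $J-v$ be the instance with $v$ deleted. Let $J_v^j$ be obtained from $J-v$ by setting $w(u,j)=0$ for all neighbors $u$ of $v$. This is again an instance, since a vertex that loses weight also loses a neighbor. Define
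\[
Q_v(j):=\frac{Z(J_v^j)}{Z(J-v)},\quad R_v(j):=\log Q_v(j),\quad \pi_v(j):=\frac{\partial\log Z(J)}{\partial w(v,j)},\quad p_v(j):=w(v,j)\pi_v(j),
\]
and define $\hat Q,\hat R,\hat\pi,\hat p$ in the same way from $\hat Z$. We write $R_v(j;J)$ and so on when the instance matters. Thus $p_v(j)$ is the probability that $v$ gets color $j$, and $\hat p_v(j)$ is the probability that $v$ is occupied in the hard-core model of color $j$. Expanding at $v$ gives
\begin{equation}\label{eq:pi}
\pi_v(j)=\frac{Q_v(j)}{A_v},\qquad \hat\pi_v(j)=\frac{x_v\hat Q_v(j)}{1+x_vw(v,j)\hat Q_v(j)},
\end{equation}
where
\[
A_v:=\sum_cw(v,c)Q_v(c)=\frac{Z(J)}{Z(J-v)}.
\]

We next recall the telescoping procedure of~\cite{BDPR,LSS,BBR}; see also~\cite{GK,Weitz}. What matters here is that it applies to both partition functions. Order the neighbors of $v$ in $H$ as $v_1,\dots,v_d$. For distinct colors $j,l$, let $J_i^{j,l}$ be the instance obtained from $J-v$ by setting $w(v_h,j)=0$ for $h<i$ and $w(v_h,l)=0$ for $h>i$.

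\begin{lemma}\label{lem:telescope}
We have
\begin{equation}\label{eq:telescope}
R_v(j)-R_v(l)=\sum_{i=1}^d\log\frac{1-p_{v_i}(j;J_i^{j,l})}{1-p_{v_i}(l;J_i^{j,l})},
\end{equation}
and in particular, for $j\neq0$,
\begin{equation}\label{eq:single}
R_v(j)=\sum_{i=1}^d\log\bigl(1-p_{v_i}(j;J_i^{j,0})\bigr).
\end{equation}
The same identities hold for $\hat R$ and $\hat p$.
\end{lemma}
\begin{proof}
Let $Z_i$ be the partition function of $J-v$ after setting $w(v_h,j)=0$ for $h\leq i$ and $w(v_h,l)=0$ for $h>i$. Then $Z_d=Z(J_v^j)$ and $Z_0=Z(J_v^l)$. As $Z$ is affine in each weight, setting $w(u,c)$ to zero multiplies it by $1-p_u(c)$. Hence $Z_i/Z_{i-1}$ is the $i$th fraction in \eqref{eq:telescope}. For \eqref{eq:single} note that $R_v(0)=0$ and $p_u(0)=0$. The argument for $\hat Z$ is identical.
\end{proof}

The only difference between the two models is the normalization in \eqref{eq:pi}. If $x$ minimizes $\Phi_L$, then the hard-core marginals at each vertex sum to one, and this difference almost disappears. In Section~\ref{sec:refined} we deduce that the first and second derivatives of $\log Z$ and $\log\hat Z$ nearly agree. By the symmetry between the colors $a$ and $b$, the effect of a compression is an integral of second derivatives between $S_{ab}$ and $S_{ba}$. Lemma~\ref{lem:descent} then adds up the errors. A single compression may increase $\Phi$, but we only use the sign of the total change.

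\section{Basic bounds on marginal probabilities of the root vertex}\label{sec:basic}
We begin with standard estimates.

\begin{lemma}\label{lem:basic}
For every instance, every vertex $v$ and every color $j$,
\[
\pi_v(j),\hat\pi_v(j)\leq\theta,\qquad p_v(j),\hat p_v(j)\leq\frac{\theta}{1+\theta},\qquad -1\leq R_v(j),\hat R_v(j)\leq0.
\]
\end{lemma}
\begin{proof}
The number $Q_v(c)$ is the probability that $c$ is absent from the neighborhood of $v$ in a random coloring of $J-v$. So $\sum_c(1-Q_v(c))\leq\deg_H(v)$, and therefore $A_v\geq k-\Delta=(1+\theta)/\theta$. The first two bounds now follow from \eqref{eq:pi}, as $Q_v(j),\hat Q_v(j)\leq1$ and $x_v\leq\theta$. By \eqref{eq:single}, both $R_v(j)$ and $\hat R_v(j)$ are at least $-\Delta\log(1+\theta)\geq-1$.
\end{proof}

The next lemma is a real, nonlinear form of the key estimate of~\cite{BBR}. Although two colors appear in it, only one factor $\theta$ is lost.

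\begin{lemma}\label{lem:contract}
Let $p,p'\in[0,\frac\theta{1+\theta}]^{\cC}$. Suppose that $p(c)=e^{h(c)}p'(c)$ for all $c$, where all $h(c)$ lie in an interval of length $\gamma$ that contains $0$. Then for all colors $j,l$,
\[
\left|\log\frac{1-p(j)}{1-p(l)}-\log\frac{1-p'(j)}{1-p'(l)}\right|\leq\theta\gamma.
\]
\end{lemma}
\begin{proof}
Let the interval be $[-\gamma_1,\gamma_2]$. The derivative of $y\mapsto-\log(1-e^y)$ lies in $(0,\theta]$ when $e^y\leq\theta/(1+\theta)$. Hence $\log(1-p'(c))-\log(1-p(c))\in[-\theta\gamma_1,\theta\gamma_2]$ for every $c$. Subtract these expressions for $c=j$ and $c=l$.
\end{proof}

Let $T$ be $\theta$ times the adjacency matrix of $G$, and define the symmetric matrices
\[
W:=\sum_{\ell\geq1}T^\ell,\qquad U:=\sum_{\ell\geq1}\ell^2T^\ell.
\]
The entries of $T^\ell$ are at most $\theta\rho^{\ell-1}$. So both series converge and the entries of $W$ are at most $\theta/\eps$. Moreover $W=T+TW$. For $g:\cC\to\mathbb R$ we write $\osc g:=\max g-\min g$.

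\begin{lemma}\label{lem:delete}
For every instance $J$, all distinct vertices $v,z$ of $J$ and every color $j$,
\[
|\pi_v(j;J)-\pi_v(j;J-z)|\leq\theta W(v,z)\qquad\text{and}\qquad|\hat R_v(j;J)-\hat R_v(j;J-z)|\leq W(v,z).
\]
\end{lemma}
\begin{proof}
Put $g(c):=R_v(c;J)-R_v(c;J-z)$. The ratio $A_v(J)/A_v(J-z)$ is a weighted average of the numbers $e^{g(c)}$. By \eqref{eq:pi}, the numbers $\log(\pi_v(c;J)/\pi_v(c;J-z))$ therefore lie in an interval of length $\osc g$ that contains $0$. As $\pi_v\leq\theta$, the first inequality follows once we show that $\osc g\leq W(v,z)$.

We use induction on the number of vertices of $J$. Apply \eqref{eq:telescope} to $J$ and $J-z$, with the same ordering of neighbors. For $v_i\neq z$ the relevant instances are $J_i^{j,l}$ and $J_i^{j,l}-z$. By induction, the previous paragraph and Lemma~\ref{lem:contract}, the two terms differ by at most $\theta W(v_i,z)$. A term with $v_i=z$ occurs only for $J$. It is the difference of two numbers in $[-\theta,0]$. Hence $|g(j)-g(l)|\leq(T+TW)(v,z)=W(v,z)$.

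The second inequality follows by the same induction from \eqref{eq:single}. Indeed,
\begin{equation}\label{eq:hat term}
\log(1-\hat p_u(j))=-\log\bigl(1+x_uw(u,j)e^{\hat R_u(j)}\bigr),
\end{equation}
and the right-hand side is $\theta$-Lipschitz as a function of $\hat R_u(j)\leq0$.
\end{proof}

\section{The behavior of $\Phi_L$}\label{sec:Phi}
We first locate a minimizer of $\Phi_L$.

\begin{lemma}\label{lem:minimizer}
For every $k$-assignment $L$, the function $\Phi_L$ has a minimizer $x^L$. It satisfies $\frac1{k-1}\leq x^L_v\leq\theta$, and with these activities $\sum_c\hat p_v(c;J_L)=1$ for every $v$.
\end{lemma}
\begin{proof}
The color classes of an $L$-coloring contribute the monomial $\prod_ux_u$ to $\prod_cI(G[V_c];x)$. We may remove a vertex $v$ from its class. Since $k\geq\Delta+2$, we may instead add $v$ to a second class. This shows that $\Phi_L(x)\geq|\log x_v|$ for all $v$, so a minimizer $x$ exists.

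Let $X^c$ be drawn from the hard-core model on $G[V_c]$ with activities $x$. Setting the derivative with respect to $\log x_v$ to zero gives
\[
1=\sum_c\pr[v\in X^c]=\frac{x_v}{1+x_v}\sum_{c\in L(v)}\pr[X^c\cap N(v)=\emptyset].
\]
The last sum is at most $k$. By the union bound it is at least $k-\sum_{u\in N(v)}\sum_c\pr[u\in X^c]\geq k-\Delta$. This gives the bounds on $x_v$.
\end{proof}

The next lemma is the chain rule proof of Shearer's inequality~\cite{CGFS}, with a lower bound on the terms that are usually discarded.

\begin{lemma}\label{lem:shearer}
For every $k$-assignment $L$ and every $x\in[\frac1{k-1},\theta]^V$,
\[
\sum_c\log I(G[V_c];x)-k\log I(G;x)\geq\frac{D(L)}{2e^4k^2}.
\]
\end{lemma}
\begin{proof}
Let $X\in\{0,1\}^V$ be drawn from the hard-core model on $G$ with activities $x$, and let $\Ent$ denote entropy. For $S\subseteq V$, the restriction $X_S$ is a random independent set of $G[S]$. The Gibbs variational principle gives
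\[
\log I(G[S];x)\geq\Ent(X_S)+\sum_{v\in S}\pr[X_v=1]\log x_v,
\]
with equality for $S=V$. Order $V$ arbitrarily. Every vertex lies in exactly $k$ of the sets $V_c$. So the left-hand side in the lemma is at least
\begin{equation}\label{eq:chain}
\sum_c\Ent(X_{V_c})-k\Ent(X)=\sum_v\sum_{c\in L(v)}\Bigl(\Ent(X_v\mid X_{S(v,c)})-\Ent(X_v\mid X_{<v})\Bigr),
\end{equation}
where $S(v,c):=\{u\in V_c\mid u<v\}$. Let $N(v,c)$ be the set of neighbors $u<v$ of $v$ with $u\notin V_c$. Since $\sum_v\sum_{c\in L(v)}|N(v,c)|=D(L)$, it suffices to bound each term of \eqref{eq:chain} from below by $|N(v,c)|/(2e^4k^2)$.

Fix $v$ and $c$, abbreviate the two sets to $S$ and $N$, and put $Y:=\sum_{u\in N}X_u$. The term equals the expected relative entropy of the law of $X_v$ given $X_{<v}$ with respect to its law given $X_S$. If $Y\geq1$, the first law is concentrated on $0$, and the relative entropy is at least $\pr[X_v=1\mid X_S]$. So the term is at least
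\[
\E\bigl[\pr[Y\geq1\mid X_S]\cdot\pr[X_v=1\mid X_S]\bigr].
\]
Given the states of any other vertices, a vertex is occupied with probability at most $\theta/(1+\theta)$. Hence $\E[Y^2\mid X_S]\leq(1+\Delta\theta)\E[Y\mid X_S]$, and Cauchy--Schwarz gives $\pr[Y\geq1\mid X_S]\geq\frac12\E[Y\mid X_S]$. Thus the term is at least
\[
\frac12\sum_{u\in N}\E\bigl[\pr[X_u=1\mid X_S]\cdot\pr[X_v=1\mid X_S]\bigr].
\]
Fix $u\in N$. With probability at least $(1+\theta)^{-2\Delta}\geq e^{-2}$, no neighbor of $u$ or $v$ in $S$ is occupied. On this event each of the two conditional probabilities is at least $(1+\theta)^{-\Delta}/k\geq1/(ek)$. So each expectation is at least $1/(e^4k^2)$, as required.
\end{proof}

\section{Proof of main theorem for $k\geq4.4\Delta$}\label{sec:4.4}
In this range there is always a compression that decreases the number of colorings. The argument combines Kempe changes with a path count in the spirit of disagreement percolation~\cite{BM}.

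An \emph{$(a,b)$-link} of length $\ell$ is a path $u_0,\dots,u_\ell$ with $u_0\in S_{ab}$, $u_\ell\in S_{ba}$ and all other vertices in $V_a\cap V_b$. In this section we put
\[
\beta:=k^{-2}(1+\theta)^{-2(\Delta-1)},\qquad\cost(L,a,b):=\sum_{\ell\text{ even}}\theta^{\ell+1}\cdot\#\{(a,b)\text{-links of length }\ell\}.
\]

\begin{lemma}\label{lem:kempe}
We have $\log P(G,L)-\log P(G,L^{ab})\geq\beta m_{ab}-\cost(L,a,b)$.
\end{lemma}
\begin{proof}
Call the recoloring of a vertex \emph{safe} if the new color is in its list, differs from $a$ and $b$, and is not used on a neighbor. All conditions imposed below forbid patterns of the colors $a$ and $b$, so safe recolorings preserve them.

Let $\Omega_0$ be the set of $L^{ab}$-colorings in which no link is colored entirely with $a$ and $b$. A link colored in this way has color $a$ at both ends, so it has even length and its colors are determined. We impose the conditions for the even links one at a time. Suppose that a coloring satisfies the earlier conditions and violates the one for $u_0,\dots,u_\ell$. Recolor $u_0,\dots,u_\ell$ safely in this order. For $i<\ell$ there are at least $(k-2)-(\Delta-1)=1/\theta$ choices, as $u_{i+1}$ still has color $a$ or $b$. For $u_\ell$ there are at least $(k-1)-\Delta=1/\theta$ choices. Different violating colorings give different results. Each condition therefore divides the count by at most $1+\theta^{\ell+1}$, and
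\begin{equation}\label{eq:step1}
P(G,L^{ab})\leq e^{\cost(L,a,b)}|\Omega_0|.
\end{equation}

Let $\Omega_1$ be the set of $L$-colorings in which no edge between $S_{ab}$ and $S_{ba}$ has colors $a$ and $b$. For a coloring in $\Omega_0$, consider the subgraph induced by the colors $a$ and $b$. None of its components meets both $S_{ab}$ and $S_{ba}$, since a shortest path between these sets in a component would be a link. Interchanging $a$ and $b$ on the components that meet $S_{ba}$ is therefore an injection into $\Omega_1$. So $|\Omega_0|\leq|\Omega_1|$.

Finally, impose the $m_{ab}$ conditions defining $\Omega_1$ one at a time. Consider the edge $uv$ with $u\in S_{ab}$ and $v\in S_{ba}$. Let $\Omega$ be the set of $L$-colorings satisfying the earlier conditions. Let $\Omega'$ be the set of $L$-colorings of $G-u-v$ satisfying the earlier conditions that involve neither $u$ nor $v$. Then $|\Omega|\leq k^2|\Omega'|$. A member of $\Omega'$ extends to a member of $\Omega$ with $u$ colored $a$ and $v$ colored $b$ if the following requirements hold:
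\begin{itemize}
\item each neighbor $y\neq v$ of $u$ avoids $b$ if $y\in S_{ba}$, and avoids $a$ otherwise;
\item each neighbor $y\neq u$ of $v$ avoids $a$ if $y\in S_{ab}$, and avoids $b$ otherwise.
\end{itemize}
These are at most $2(\Delta-1)$ requirements. Each such $y$ has at least $(k-2)-(\Delta-1)=1/\theta$ safe recolorings in $G-u-v$, so each requirement divides the count by at most $1+\theta$. Thus at least $\beta|\Omega|$ members of $\Omega$ violate the condition for $uv$. It follows that $|\Omega_1|\leq e^{-\beta m_{ab}}P(G,L)$. Together with \eqref{eq:step1} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\geq4.4\Delta$]
Put $r:=(\Delta-1)\theta\leq1/3.4$. If a path $u_0,\dots,u_\ell$ with $\ell\geq2$ is an $(a,b)$-link, then $b\in L(u_1)\setminus L(u_0)$ and $a\in L(u_{\ell-1})\setminus L(u_\ell)$. So it is a link for at most $\frac12(\alpha(u_0,u_1)^2+\alpha(u_{\ell-1},u_\ell)^2)$ pairs $(a,b)$. An oriented edge is the first edge of at most $(\Delta-1)^{\ell-1}$ paths of length $\ell$, and likewise for the last edge. By \eqref{eq:count}, Lemma~\ref{lem:descent} applies with
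\[
\kappa:=\sum_{\ell=2,4,\dots}(\Delta-1)^{\ell-1}\theta^{\ell+1}=\frac{\theta^2r}{1-r^2}.
\]
The numbers $m_{ab}$ along the resulting sequence sum to $D(L)$. So Lemma~\ref{lem:kempe} gives $\log(P(G,L)/P(G,k))\geq(\beta-\kappa)D(L)$.

We have $k^2\beta\geq e^{-2r}\geq e^{-2/3.4}>0.555$. Both $k\theta$ and $r$ decrease with $k$, and $(3.4\Delta-1)^3\geq3.4^3\Delta^2(\Delta-1)$ by Bernoulli's inequality. Hence
\[
k^2\kappa\leq\frac{4.4^2\Delta^2(\Delta-1)}{(3.4\Delta-1)^3}\cdot\frac1{1-3.4^{-2}}\leq\frac{4.4^2}{3.4(3.4^2-1)}<0.54.
\]
So $\beta-\kappa>1/(200k^2)$.
\end{proof}

\section{Refined bounds on marginal probabilities of the root vertex}\label{sec:refined}
In this section we fix a $k$-assignment $L$, use the activities $x=x^L$ of Lemma~\ref{lem:minimizer}, and put $\delta:=\theta/\eps^3\geq\theta$.

For an integer $t\geq0$, call an instance $J=(H,w)$ \emph{$t$-close to $L$} if $H$ misses at most $t$ vertices of $G$ and all but at most $2t+2$ colors $c$ satisfy $w(v,c)=\mathbf 1[c\in L(v)]$ for all $v\in V(H)$. If $J$ is $t$-close, then the instances $J_i^{j,l}$ are $(t+1)$-close.

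\subsection{Comparing the marginals}

\begin{lemma}\label{lem:first}
If $J$ is $t$-close to $L$, then $|\pi_v(j)-\hat\pi_v(j)|=O\bigl((t+1)\theta\delta\bigr)$ for all $v$ and $j$.
\end{lemma}
\begin{proof}
We first show that the hard-core models remain almost normalized. Put
\[
s:=\sum_cx_vw(v,c)\hat Q_v(c),\qquad y:=(t+1)\theta/\eps.
\]
Each summand of $s$ equals $\hat p_v(c)/(1-\hat p_v(c))$ and lies in $[0,\theta]$. For the instance $J_L$ the sum lies in $[1,1+\theta]$, by Lemma~\ref{lem:minimizer}. The summand of color $c$ depends only on $H$ and $w(\cdot,c)$. So by Lemma~\ref{lem:delete}, passing from $J_L$ to $J$ multiplies all but $2t+2$ of the summands by factors in $[e^{-y},e^y]$. Hence
\[
e^{-y}(1-2y)\leq s\leq e^y(1+y)+2y.
\]
We also have $1/(2e)\leq s\leq2$, because $x_v\in[1/k,2/k]$, $\hat Q_v(c)\in[1/e,1]$ and $\sum_cw(v,c)\in[k/2,k]$. Using the first estimate for $y\leq1/4$ and the second otherwise, we get
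\begin{equation}\label{eq:normalized}
2|\log s|+\theta\leq\eta_t:=C_0(t+1)\theta/\eps
\end{equation}
for an absolute constant $C_0$.

Now put $g(c):=R_v(c)-\hat R_v(c)$. Then $x_vA_v=se^{\bar g}$ for some $\bar g\in[\min g,\max g]$. By \eqref{eq:pi},
\[
\log\frac{\pi_v(c)}{\hat\pi_v(c)}=g(c)-\bar g-\log s+\log\bigl(1+x_vw(v,c)\hat Q_v(c)\bigr).
\]
The last term lies in $[0,\theta]$. Let $\gamma_t$ be the supremum of $\osc g$ over all $t$-close instances and all their vertices, so that $\gamma_t\leq2$ by Lemma~\ref{lem:basic}. By \eqref{eq:normalized}, the numbers $\log(\pi_v(c)/\hat\pi_v(c))$ lie in an interval of length $\gamma_t+\eta_t$ that contains $0$.

Subtract the two versions of \eqref{eq:telescope}, and apply this conclusion to the $(t+1)$-close instances $J_i^{j,l}$. Lemma~\ref{lem:contract} yields
\[
\gamma_t\leq\Delta\theta(\gamma_{t+1}+\eta_{t+1})=\rho(\gamma_{t+1}+\eta_{t+1}).
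\]
Since the $\gamma_t$ are bounded, iteration gives
\[
\gamma_t+\eta_t\leq\sum_{i\geq0}\rho^i\eta_{t+i}\leq\frac{C_0(t+1)\theta}{\eps}\sum_{i\geq0}(i+1)\rho^i=C_0(t+1)\delta.
\]
This bounds $|\log(\pi_v(j)/\hat\pi_v(j))|$. The lemma follows because $\pi_v(j),\hat\pi_v(j)\leq\theta$.
\end{proof}

\subsection{Comparing the influences}
We next differentiate the marginals. The errors must now decay along walks in $G$, since they will be summed over pairs of vertices.

\begin{lemma}\label{lem:second}
Let $J$ be $0$-close to $L$, let $v\neq z$ be vertices, and let $j,c\neq0$ be colors. Then
\[
\left|\frac{\partial^2(\log Z-\log\hat Z)}{\partial w(v,j)\,\partial w(z,c)}(J)\right|=O\bigl(\theta\delta\,U(v,z)\bigr).
\]
\end{lemma}
\begin{proof}
Fix $z,j,c$ and write $\partial:=\partial/\partial w(z,c)$. The main point is that $A_u$ hardly depends on this weight. In any instance $J$ containing $z$ and $u\neq z$ we have $A_u=Z(J)/Z(J-u)$. So Lemma~\ref{lem:delete}, with root $z$ and deleted vertex $u$, gives
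\begin{equation}\label{eq:reciprocity}
|\partial\log A_u|=|\pi_z(c;J)-\pi_z(c;J-u)|\leq\theta W(u,z).
\end{equation}

Define the matrices $Y_t:=\sum_{i\geq0}(t+i+1)T^iW$. They satisfy $Y_t=(t+1)W+TY_{t+1}$, and $W\leq Y_0\leq U$ entrywise. We claim that there is an absolute constant $C_1$ such that for all $t$, every $t$-close instance containing $z$, and each of its vertices $v\neq z$,
\begin{equation}\label{eq:claim}
|\partial\hat R_v(j)|\leq W(v,z)\qquad\text{and}\qquad|\partial R_v(j)-\partial\hat R_v(j)|\leq C_1\delta\,Y_t(v,z).
\end{equation}

We use induction on the number of vertices, for all $t$ at once. If $z$ is a neighbor of $v$, place it last in the ordering. Then every $J_i^{j,0}$ has the same weights at $z$ as $J$, and we may differentiate \eqref{eq:single} term by term. In the $i$th term all quantities refer to the $(t+1)$-close instance $J_i^{j,0}$. Write $o_u:=p_u(j)/(1-p_u(j))\leq\theta$. By Lemma~\ref{lem:first} there is an absolute constant $C_2\geq1$ such that for every vertex $u$ of this instance,
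\begin{equation}\label{eq:coefficients}
|o_u-\hat p_u(j)|\leq C_2(t+1)\theta\delta\qquad\text{and}\qquad|\pi_u(c)-\hat\pi_u(c)|\leq C_2(t+1)\theta\delta.
\end{equation}

First let $u=v_i\neq z$. By \eqref{eq:pi} and \eqref{eq:hat term},
\[
\partial\log(1-p_u(j))=-o_u\bigl(\partial R_u(j)-\partial\log A_u\bigr),\qquad
\partial\log(1-\hat p_u(j))=-\hat p_u(j)\,\partial\hat R_u(j).
\]
By induction the second expression has absolute value at most $\theta W(u,z)$. By induction, \eqref{eq:reciprocity} and \eqref{eq:coefficients}, the two expressions differ by at most
\[
\theta C_1\delta\,Y_{t+1}(u,z)+\theta^2W(u,z)+C_2(t+1)\theta\delta\,W(u,z).
\]

Next let $v_i=z$. The numbers $Q_z(\cdot)$ and $\hat Q_z(\cdot)$ do not depend on the weights at $z$, so we can differentiate \eqref{eq:pi} directly. If $j=c$, the derivatives of $\log(1-p_z(j))$ and $\log(1-\hat p_z(j))$ are $-\pi_z(c)$ and $-\hat\pi_z(c)$. If $j\neq c$, they are $\pi_z(c)o_z\in[0,\theta^2]$ and $0$. In both cases the second has absolute value at most $\theta$, and they differ by at most $C_2(t+1)\theta\delta$.

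Summing over $i$ and using $T+TW=W$, we obtain $|\partial\hat R_v(j)|\leq W(v,z)$ and
\[
|\partial R_v(j)-\partial\hat R_v(j)|\leq C_1\delta\,(TY_{t+1})(v,z)+(C_2+1)(t+1)\delta\,W(v,z).
\]
This proves \eqref{eq:claim} with $C_1:=C_2+1$.

The quantity in the lemma is $|\partial\pi_v(j)-\partial\hat\pi_v(j)|$, and by \eqref{eq:pi},
\[
\partial\pi_v(j)=\pi_v(j)\bigl(\partial R_v(j)-\partial\log A_v\bigr),\qquad
\partial\hat\pi_v(j)=\hat\pi_v(j)(1-\hat p_v(j))\,\partial\hat R_v(j).
\]
Lemma~\ref{lem:first} gives $|\pi_v(j)-\hat\pi_v(j)(1-\hat p_v(j))|=O(\theta\delta)$. By \eqref{eq:reciprocity} and \eqref{eq:claim} with $t=0$, the two derivatives therefore differ by $O(\theta\delta\,Y_0(v,z))$, which is $O(\theta\delta\,U(v,z))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:expanded}}\label{sec:proof}

\paragraph{Proof of \eqref{eq:gain}.}
By Lemmas~\ref{lem:minimizer} and~\ref{lem:shearer}, and since $2e^4<110$,
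\[
\Phi(L)-\Phi(L_0)\geq\Phi_L(x^L)-\Phi_{L_0}(x^L)\geq\frac{D(L)}{110k^2}.
\]

\paragraph{Proof of \eqref{eq:error}.}
Put $\mathcal E(L):=\log P(G,L)-\Phi(L)$. We first bound the change of $\mathcal E$ under one compression.

For $r,s\in[0,1]$ let $J(r,s)$ be the instance obtained from $J_L$ as follows. On $S_{ab}$ the colors $a,b$ get weights $r,1-r$, and on $S_{ba}$ they get weights $s,1-s$. Then $J(1,0)=J_L$ and $J(1,1)=J_{L^{ab}}$, and every $J(r,s)$ is $0$-close to both $L$ and $L^{ab}$. Let $x$ be either $x^L$ or $x^{L^{ab}}$, and put
\[
f(r,s):=\log Z(J(r,s))-\log\hat Z(J(r,s)).
\]
Interchanging the names of $a$ and $b$ shows that $f(r,s)=f(1-r,1-s)$. Therefore
\[
2\bigl(f(1,1)-f(1,0)\bigr)=f(1,1)-f(1,0)-f(0,1)+f(0,0)=\int_0^1\!\!\int_0^1\frac{\partial^2f}{\partial r\,\partial s}\,dr\,ds.
\]
The integrand is a signed sum of the derivatives in Lemma~\ref{lem:second}, over $v\in S_{ab}$, $z\in S_{ba}$ and $j,c\in\{a,b\}$. Hence, for an absolute constant $C_3$,
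\[
\Bigl|\bigl(\log P(G,L)-\Phi_L(x)\bigr)-\bigl(\log P(G,L^{ab})-\Phi_{L^{ab}}(x)\bigr)\Bigr|\leq C_3\theta\delta\sum_{v\in S_{ab}}\sum_{z\in S_{ba}}U(v,z).
\]
We now define $\cost(L,a,b)$ to be the right-hand side. Taking $x=x^L$ and using $\Phi_{L^{ab}}(x)\geq\Phi(L^{ab})$ gives $\mathcal E(L)\leq\mathcal E(L^{ab})+\cost(L,a,b)$. Taking $x=x^{L^{ab}}$ gives the same inequality with $L$ and $L^{ab}$ exchanged. So
\begin{equation}\label{eq:one step}
|\mathcal E(L)-\mathcal E(L^{ab})|\leq\cost(L,a,b).
\end{equation}

It remains to verify the hypothesis of Lemma~\ref{lem:descent}. For given $v$ and $z$ there are exactly $\alpha(v,z)^2$ pairs $(a,b)$ with $v\in S_{ab}$ and $z\in S_{ba}$. The function $\alpha$ satisfies the triangle inequality. So for every walk $v=u_0,\dots,u_\ell=z$,
\[
\alpha(v,z)^2\leq\ell\sum_{i=1}^\ell\alpha(u_{i-1},u_i)^2.
\]
An oriented edge occurs at a given position in at most $\Delta^{\ell-1}$ walks of length $\ell$. By \eqref{eq:count} we obtain
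\[
\sum_{v,z}\alpha(v,z)^2\,U(v,z)\leq\sum_{\ell\geq1}\ell^4\theta^\ell\Delta^{\ell-1}\sum_{(a,b)}m_{ab}\leq\frac{24\theta}{\eps^5}\sum_{(a,b)}m_{ab}.
\]
Thus Lemma~\ref{lem:descent} applies with $\kappa=24C_3\theta^3/\eps^8$. The sequence of compressions ends at an assignment $L'$ with $D(L')=0$, for which $\mathcal E(L')=\mathcal E(L_0)$. Summing \eqref{eq:one step} along the sequence gives $|\mathcal E(L)-\mathcal E(L_0)|\leq\kappa D(L)$. Since $\theta\leq2/k$, this is \eqref{eq:error}. \qed

\section{Further remarks and conclusions}\label{sec:conclusion}
The gain from unequal lists in Theorem~\ref{thm:expanded} comes from an entropy inequality. The contraction argument only controls an error term that is smaller by a factor of order $k$. This is why the proof works essentially as far as the contraction does, whereas the direct comparison in Section~\ref{sec:4.4} stops earlier.

\paragraph{The leading constant is at least one.}
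Complete graphs give $\tau(G)\geq\Delta+1$ simply because $\tau(G)\geq\chi(G)$. The equality $P_\ell(G,k)=P(G,k)$ itself can also fail close to $\Delta$. This follows from a standard degree reduction (see, for example,~\cite{MR}).

\begin{proposition}
For every $k\geq2$ there is a graph $G$ of maximum degree at most $k+\sqrt{3k}$ with $P_\ell(G,k)=0<P(G,k)$.
\end{proposition}
\begin{proof}
Let $F$ be the complete $k$-partite graph with parts of size three. By a theorem of Kierstead~\cite{Kierstead}, its list chromatic number is $\lceil(4k-1)/3\rceil>k$. So $F$ has a $k$-assignment $L$ without proper colorings.

Put $d:=\lceil\sqrt{3k}\rceil$. Replace each vertex $y$ of $F$ by a clique of size $k-1$ that is completely joined to an independent set $B_y$ of size $d$, and give all these vertices the list $L(y)$. For each edge $yy'$ of $F$ add one edge between $B_y$ and $B_{y'}$. As $d^2\geq3k-3$, we can do so with at most $d$ such edges at each vertex. The resulting graph has maximum degree at most $k-1+d$, and it is $k$-colorable because $F$ is. A coloring from the lists would be constant on each $B_y$, and would thus give an $L$-coloring of $F$.
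\end{proof}

\paragraph{Fewer than $2\Delta$ colors.}
We do not know whether $\tau(G)\leq\Delta+1$ for all graphs. The weaker inequality $\Phi(L)\geq\Phi(L_0)$ follows from \eqref{eq:chain} for every $k\geq\Delta+2$, so the main obstacle is \eqref{eq:error}. Rapid mixing is known for $k\geq1.809\Delta$~\cite{CV}, and coupling independence has recently been shown to imply zero-freeness~\cite{SS}. It would be interesting to know whether such information can replace Lemma~\ref{lem:contract}. This is not immediate, since Section~\ref{sec:proof} needs a single matrix $U$ that bounds the influences for all pairs of colors at once.

\paragraph{Small $\Delta$.}
We have not optimized the exponent $7/8$ or computed $K$, and for moderate $\Delta$ the bound $4.4\Delta$ is the better one. It would be of interest to find an argument that gives $2\Delta+O(1)$.

\end{document}
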